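# Sharp accuracy of the time-dependent GGE for hardcore bosons with weak gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent generalized Gibbs ensemble (t-GGE) describes integrable systems with a small dissipation rate $\gamma$. We determine its accuracy analytically for lattice hardcore bosons with one-body gain and loss. For balanced gain and loss, we prove that every local observable stays within $C\gamma\ln(1/\gamma)$ of its t-GGE value at all times. This holds for homogeneous states and for smooth profiles described by dissipative Generalized Hydrodynamics. The rate is optimal: we compute the coefficient of $\gamma\ln(1/\gamma)$ in the four-point function exactly. For every ratio of gain to loss, including pure loss, we prove that no better uniform rate is possible. We also prove that the Rényi-2 non-Gaussianity per site, used in numerical tests of the t-GGE, does not vanish as $\gamma\to0$.

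## I. Introduction

An integrable chain weakly coupled to an environment has two time scales. The Hamiltonian drives it towards a generalized Gibbs ensemble (GGE), while dissipation changes the conserved charges on times of order $1/\gamma$. The t-GGE approximation assumes that the state is locally a GGE at every instant, which gives a closed kinetic equation for the rapidity distribution [2–5]. Combined with Generalized Hydrodynamics (GHD) [6], it also describes transport.

Since relaxation to a GGE is only algebraic [7], the size of the error is not clear in advance. Lumia, Aupetit-Diallo, Dubail and Collura [1] studied it for hardcore bosons with gain and loss, using matrix product operator simulations. They found that rapidity distributions and density profiles approach the t-GGE predictions as $\gamma$ decreases, and that a Rényi-2 measure of non-Gaussianity decreases as well. Numerical benchmarks have since been extended to non-reciprocal losses [5]. There are also field-theoretic arguments for reaction-diffusion models [8], and results for dissipators that preserve Gaussianity [9].

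For spin dissipators, Pocklington and Clerk showed that the state is a mixture of Gaussian trajectories [10]. They also solved the two-point dynamics under Pauli noise [11], an example of a decoupled hierarchy [12]. These works do not determine how fast the averaged state approaches the t-GGE. That is the question we address.

### A. Summary of the main results

Write $\tau=\gamma t$ and $\Lambda=\ln(1/\gamma)$.

For balanced gain and loss, the error of the t-GGE is $O(\gamma\Lambda)$ for every local observable, uniformly in time (Theorem 1). The same bound holds for dissipative GHD with smooth initial profiles (Theorem 5).

We also find the leading correction (Theorem 2). For the thermal initial states of Ref. [1], at any fixed $\tau>0$,

$$
\langle n_0n_1\rangle_{\rm exact}-\langle n_0n_1\rangle_{t\text{-GGE}}
=-\frac{4\gamma\Lambda}{3\pi^2}\int_{-\pi}^{\pi}dk\,|\cos k|\,\big(\partial_\tau\rho(\tau,k)\big)^2+o(\gamma\Lambda),\tag{1}
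$$

where $\rho(\tau,k)$ is the t-GGE rapidity distribution. The logarithm comes from quasiparticles with rapidities $k$ and $\pi-k$, which have equal velocities.

Two further results hold for arbitrary gain and loss. The largest error over time is at least $c\gamma\Lambda$ for some $c>0$ (Theorem 3). At the temperature used in Ref. [1], the Rényi-2 non-Gaussianity per site has a positive lower bound independent of $\gamma$ (Theorem 4), so the decrease observed there cannot continue to zero.

The upper bounds are proved only for balanced gain and loss and smooth initial data.

### B. Organization of the paper

Sections II and III define the model and the t-GGE. Section IV develops the method. Sections V and VI treat homogeneous and inhomogeneous states, and Section VII concludes. The technical proofs are in the appendices.

## II. The model

With the conventions of Ref. [1] and unit hopping, $n_j=\sigma_j^-\sigma_j^+$ and

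$$
H=-\tfrac12\sum_j(\sigma_j^+\sigma_{j+1}^-+\text{h.c.}).
$$

The Lindblad operators are $\sqrt{\gamma_L}\,\sigma_j^+$ (loss) and $\sqrt{\gamma_G}\,\sigma_j^-$ (gain). We put $\gamma=\gamma_L+\gamma_G$. The stationary density is $n_s=\gamma_G/\gamma$, and the balanced case is $n_s=1/2$.

The chain is infinite except in Section V D. We write $\omega_t(A)$ for the exact expectation value and $\gamma\mathcal D$ for the Heisenberg-picture dissipator. We assume $\gamma\le1/2$. Constants, including those implicit in $\lesssim$, do not depend on $\gamma$.

The Jordan–Wigner fermions $c_j=\prod_{i<j}\sigma_i^z\,\sigma_j^+$ have dispersion $-\cos k$. The dissipator acts site by site as $\mathcal D\sigma^\pm_j=-\sigma_j^\pm/2$ and $\mathcal Dn_j=n_s-n_j$. Hence, for $x<y$,

$$
\mathcal D(c_x^\dagger c_y)=-c_x^\dagger c_y-2\sum_{x<j<y}c_x^\dagger\big[(1-n_s)n_j+n_s(1-n_j)\big]c_y.\tag{2}
$$

Our initial states are invariant under $c_j\to e^{i\phi}c_j$, and the dynamics preserves this symmetry. It therefore suffices to consider even polynomials in the fermions.

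## III. t-GGE approach

The GGE with rapidity distribution $\rho$ is the Gaussian state with $\langle c_x^\dagger c_y\rangle_\rho=\frac12\delta_{xy}+g_{y-x}$, where

$$
\rho(k)=\tfrac12+\sum_rg_re^{-ikr},\qquad n=\tfrac12+g_0 .
$$

Its Hilbert transform is $\mathcal H[\rho]=i\sum_r\operatorname{sgn}(r)g_re^{-ikr}$. Applying Wick's theorem to Eq. (2) gives $\partial_\tau n=n_s-n$ and, for $r\ge1$,

$$
\partial_\tau g_r=-[1+2\lambda(r-1)]g_r+2(1-2n_s)\sum_{j=1}^{r-1}g_jg_{r-j},\tag{3}
$$

with $\lambda=(1-n_s)n+n_s(1-n)$. This is the Fourier form of the kinetic equation in Appendix A of Ref. [1].

Analytic data remain analytic for small $\tau$. Indeed, $|g_r(\tau)|$ is bounded by the coefficient of $z^r$ in $P/(1-2\tau P)$, where $P(z)=\sum_{r\geq1}|g_r(0)|z^r$.

For $n_s=1/2$, Eq. (2) closes, as is known for Pauli noise [11]. The function $C(x,y)=\omega_t(c_x^\dagger c_y)-\frac12\delta_{xy}$ obeys

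$$
\begin{aligned}
\partial_tC(x,y)={}&\tfrac i2\big[C(x,y+1)+C(x,y-1)-C(x+1,y)-C(x-1,y)\big]\\
&-\gamma(|x-y|+\delta_{xy})\,C(x,y).
\end{aligned}\tag{4}
$$

For homogeneous states, the exact and t-GGE two-point functions then coincide:

$$
g_r(\tau)=e^{-\tau(|r|+\delta_{r0})}g_r(0).\tag{5}
$$

The whole error thus lies in the violation of Wick's theorem.

## IV. Evolution of the Majorana correlators

Throughout this section $n_s=1/2$.

### A. Random orthogonal evolution

In the balanced case, $\mathcal DA=\frac14\sum_j(\sigma_j^xA\sigma_j^x+\sigma_j^yA\sigma_j^y-2A)$. Define Majorana operators $a_m$, with $m=(x,b)$ and flavor $b\in\{1,2\}$, by $c_x=i^x(a_{x,1}+ia_{x,2})/2$. Then

$$
i[H,a_{x,b}]=\tfrac12(a_{x-1,b}-a_{x+1,b}).
$$

Conjugation by $\sigma_j^x$ and $\sigma_j^y$ acts as two diagonal sign matrices $F_{j,1}$ and $F_{j,2}$. The matrix $F_{j,b}$ flips $a_{x,b'}$ exactly when $x>j$ or $(x,b')=(j,b)$.

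Let $f_t(m_1,\dots,m_{2n})$ be the expectation of $i^n$ times the antisymmetrized product of the $a_{m_i}$. It satisfies

$$
\partial_tf=\mathcal Lf,\qquad \mathcal L=\Omega-\gamma V .
$$

Here $\Omega$ is the hopping above, acting on each index. The function $V\ge0$ is half the number of matrices $F_{j,b}$ that change the sign of the product. If $x_{(1)}\le\dots\le x_{(2n)}$ are the ordered positions, counting site by site gives

$$
\Big|V-\sum_{i=1}^n\big(x_{(2i)}-x_{(2i-1)}\big)\Big|\le n.\tag{6}
$$

A discrepancy arises only at sites carrying both flavors.

We regard tensors as multilinear forms, with basis vectors $e_m$. For any bounded tensor, antisymmetric or not,

$$
(e^{u\mathcal L}f)(m_1,\dots,m_{2n})=\mathbb E\,f(O_ue_{m_1},\dots,O_ue_{m_{2n}}).\tag{7}
$$

The random orthogonal matrix $O_u$ is generated by the hopping, interrupted by each $F_{j,b}$ at independent Poisson times of rate $\gamma/4$. This is a unitary counterpart of the unraveling of Ref. [10].

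To define $O_u$ on the infinite chain, replace $F_{j,b}$ by $-F_{j,b}$ for $j<0$. Even tensors are unaffected, and each index is flipped only finitely often in finite time. Expanding in the hopping gives $\|O_ue_m\|_1\le e^u$ and proves Eq. (7) term by term.

### B. Four-index tensors

For fixed flavors, a translation-invariant four-index tensor is a function of

$$
X=x_1+x_2-x_3-x_4,\quad Y=x_1-x_2+x_3-x_4,\quad Z=x_1-x_2-x_3+x_4 .
$$

These coordinates range over the points of $\mathbb Z^3$ with $X\equiv Y\equiv Z \pmod 2$. With $\nabla f(X)=f(X+1)-f(X-1)$, we have

$$
\Omega=-\tfrac12\nabla_X\nabla_Y\nabla_Z,\qquad |V-\mu|\le2,\qquad \mu=\operatorname{median}(|X|,|Y|,|Z|).\tag{8}
$$

The first identity is the real-space form of the familiar factorization of the four-particle energy mismatch [13]. For the second, note that $|x_1-x_2|+|x_3-x_4|=\max(|Y|,|Z|)$, and that the sum in Eq. (6) is the minimum of such expressions over the three pairings.

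We extend functions by zero to all of $\mathbb Z^3$, and put $V=\mu$ on the added points. In the momenta $(q,k,p)$ dual to $(X,Y,Z)$, the symbol of $\Omega$ is $4i\sin q\sin k\sin p$.

Call a rapidly decreasing function $f$ *neutral* if $\hat f$ vanishes on $\{0,\pi\}^3$. For a tensor, this means that its sums modulo translations, with and without the sign $(-1)^{x_1+\dots+x_4}$, both vanish. For neutral functions define

$$
\mathcal Q(f',f)=\frac1{8\pi}\sum_{\rm lines}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\overline{\hat f'}\,\hat f}{|\sin k|}.
$$

The sum runs over the twelve lines on which two momenta lie in $\{0,\pi\}$, and $k$ denotes the third momentum. Finally, put $\|f\|_*=\sum_{\mathbf x}(1+|\mathbf x|)^2|f(\mathbf x)|$.

**Lemma 1.** *Let $V\ge0$ with $V-\mu$ bounded, and let $G_\eta=(\eta\gamma-\mathcal L)^{-1}$ on $\ell^2(\mathbb Z^3)$, with $\eta\in\{1,2\}$. For neutral $f$ and $f'$:*

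1. $|\langle f',G_\eta f\rangle|+\gamma\|G_\eta^*f'\|\,\|G_\eta f\|\lesssim\Lambda\|f\|_*\|f'\|_*$.
2. $\langle f',G_\eta f\rangle=\frac43\Lambda\,\mathcal Q(f',f)+o(\Lambda)$ *as* $\gamma\to0$.
3. $\int_0^t\langle f',e^{u\Omega}f\rangle\,du=\mathcal Q(f',f)\ln t+O(1)$ *for* $t\ge1$.

The proof is in Appendix A. Cutting off the free evolution at $t=1/\gamma$ would give $\Lambda\mathcal Q$. The extra factor $4/3$ is due to the damping by the Jordan–Wigner strings.

### C. The source of non-Gaussianity

Let $M_t$ be the two-index tensor, so that $\|M_t\|\le1$. Wick's theorem would give $f_t=\operatorname{Pf}M_t$. Put $\Delta_{j,b}=F_{j,b}MF_{j,b}-M$. Since $\partial_tM=\Omega M+\frac\gamma4\sum_{j,b}\Delta_{j,b}$, we have $(\mathcal L-\partial_t)\operatorname{Pf}M=\gamma R$, where

$$
R=\frac14\sum_{j,b}\Big[\operatorname{Pf}(M+\Delta_{j,b})-\operatorname{Pf}M-\partial_\theta\operatorname{Pf}(M+\theta\Delta_{j,b})\big|_{\theta=0}\Big].\tag{9}
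$$

For a Gaussian initial state, Duhamel's formula gives

$$
f_t-\operatorname{Pf}M_t=\gamma\int_0^te^{u\mathcal L}R_{t-u}\,du.\tag{10}
$$

The following lemma, proved in Appendix B, controls this integral.

**Lemma 2.** *Fix $m_1,\dots,m_4$. There is a function $h(u)\ge0$, the same for all translates of these indices, with*

$$
\sup_{u_0\geq0}\int_{u_0}^{u_0+1/\gamma}h\,du\lesssim\Lambda,\qquad \int_0^\infty(e^{-\gamma u}-e^{-2\gamma u})\,h\,du=o(\Lambda),
$$

*and with the following property. If antisymmetric tensors $r_j$ obey $|r_j(m_1',\dots,m_4')|\le\prod_i(1+|x_i'-j|)^{-5}$, then*

$$
\sum_j\mathbb E\,|r_j(O_ue_{m_1},\dots,O_ue_{m_4})|\le h(u).
$$

**Proposition.** *Suppose the initial state is Gaussian and*

$$
|M_t(m,m')|\lesssim e^{-\gamma t/2}(1+|x-x'|)^{-10}.\tag{11}
$$

*Then each entry of $f_t-\operatorname{Pf}M_t$ is $O(\gamma\Lambda)$, uniformly in $t$ and under translations.*

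*Proof.* Evaluate one bracket in Eq. (9) on orthonormal vectors $v_1,\dots,v_{2n}$. By Taylor's formula it equals

$$
\int_0^12(1-\theta)\sum_{|I|=4}\pm\operatorname{Pf}\Delta(v_I)\,\operatorname{Pf}(M+\theta\Delta)(v_{I^c})\,d\theta ,
$$

where $I$ runs over subsets of $\{1,\dots,2n\}$. The matrix $M+\theta\Delta=(1-\theta)M+\theta FMF$ has norm at most one, so the last Pfaffian has modulus at most one. The bracket is therefore bounded by $\sum_{|I|=4}|\operatorname{Pf}\Delta(v_I)|$.

Next, $\Delta_{j,b}(m,m')$ vanishes unless $j$ lies between $x$ and $x'$, endpoints included. By Eq. (11), at time $s$ the tensor $\operatorname{Pf}\Delta_{j,b}$ satisfies the hypothesis of Lemma 2 up to a factor $Ce^{-\gamma s}$. In particular $R_s$ is bounded.

Equations (7) and (10) now bound the entry by a finite sum of terms

$$
C\gamma\int_0^te^{-\gamma(t-u)}h(u)\,du .
$$

Splitting the integral into windows of length $1/\gamma$ gives $O(\gamma\Lambda)$. ∎

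## V. Accuracy of t-GGE: homogeneous time evolution

### A. Uniform bound

**Theorem 1.** *Let $n_s=1/2$, and start from a GGE with smooth rapidity distribution $\rho_0$. For every local observable $A$,*

$$
\sup_{t\ge0}\big|\omega_t(A)-\langle A\rangle_{\rho(\gamma t)}\big|\le C_{A,\rho_0}\,\gamma\Lambda .
$$

*Proof.* By Eq. (5), the two-point functions agree and Eq. (11) holds. Expand $A$ in Majorana monomials and apply the Proposition. ∎

### B. The leading correction

For the solution $\rho=\rho(\tau,\cdot)$, put $D(k)=\mathcal H[\rho](k)-\mathcal H[\rho](\pi-k)$ and

$$
S(k)=2\,\partial_\tau\rho(k)\,\partial_\tau\rho(\pi-k)+\tfrac12D(k)^2-\tfrac12\big(2n-1-D(k)\tan k\big)^2.\tag{12}
$$

This function is smooth and vanishes at $k=\pm\pi/2$.

**Theorem 2.** *Under the assumptions of Theorem 1, fix $\tau>0$ and let $A=c_{x_1}^\dagger c_{x_2}^\dagger c_{y_2}c_{y_1}$. As $\gamma\to0$,*

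$$
\begin{aligned}
\omega_{\tau/\gamma}(A)-\langle A\rangle_{\rho(\tau)}={}&\frac{\gamma\Lambda}{3\pi^2}\int_{-\pi}^\pi dk\,\frac{S(k)}{|\cos k|}\Big[e^{ik(y_1-x_1)+i(\pi-k)(y_2-x_2)}-(y_1\leftrightarrow y_2)\Big]\\
&+o(\gamma\Lambda).
\end{aligned}\tag{13}
$$

*Proof.* For four indices, $R_s=\sum_jr_{j,s}$ with $r_{j,s}=\frac14\sum_b\operatorname{Pf}\Delta_{j,b}$. By Eq. (5), $r_{j,s}$ and its derivative with respect to $\gamma s$ decrease rapidly away from $j$.

Take $t=\tau/\gamma$. The difference $r_{j,t-u}\mathbf 1_{u<t}-e^{-\gamma u}r_{j,t}$ then satisfies the hypothesis of Lemma 2 up to a factor $C_\tau(e^{-\gamma u}-e^{-2\gamma u})$. Equation (10) becomes, entry by entry,

$$
f_t-\operatorname{Pf}M_t=\gamma\,G_1R_t+o(\gamma\Lambda).
$$

Every flavor component of a rapidly decreasing antisymmetric tensor is neutral. Indeed, two of its four indices share a flavor, and exchanging their positions reverses the sign while preserving $x_1+\dots+x_4$. This applies to $R_t$ and to the antisymmetrized point mass $f_A$ that represents $A$.

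Lemma 1(2) now gives $\frac43\gamma\Lambda\,\mathcal Q(f_A,R_t)+o(\gamma\Lambda)$. Appendix C shows that $\mathcal Q(f_A,R_t)$ is $1/(4\pi^2)$ times the integral in Eq. (13). ∎

For the thermal state $\rho_0=\frac12+\frac12\tanh(\cos k/2T)$ with $T>0$, the $g_r$ are real and only odd $r$ occur. Then $n=1/2$, $D=0$ and $S=-2(\partial_\tau\rho)^2$. For $A=n_0n_1$, the bracket in Eq. (13) is $1+e^{2ik}$, which becomes $2\cos^2k$ after symmetrizing under $k\to\pi-k$.

This proves Eq. (1). Its coefficient is strictly negative for every $\tau>0$, so Theorem 1 is optimal.

### C. Arbitrary gain and loss

**Theorem 3.** *Let $n_s\in[0,1]$, and start from the thermal state at temperature $0<T<\infty$. At time $t=\gamma^{-1/4}$,*

$$
\omega_t(n_0n_1)-\langle n_0n_1\rangle_{\rho(\gamma t)}=-\frac{\gamma\Lambda}{4\pi^2}\int_{-\pi}^\pi dk\,|\cos k|\,\big(\mathcal H'[\rho_0](k)\big)^2+O(\gamma).
$$

*Proof.* The density is given exactly by the t-GGE, so we may use $A=(n_0-\frac12)(n_1-\frac12)$. Let $\alpha_u$ be the Hamiltonian evolution.

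By the Lieb–Robinson bound [15], for $u\le t$ and $t\geq1$, the map $\alpha_u$ enlarges supports by $O(t)$ sites, up to exponentially decaying tails. Also $\|\mathcal DA'\|\lesssim|\operatorname{supp}A'|\,\|A'\|$ for any local $A'$. Hence $\|\mathcal D\alpha_{u'}\mathcal D\alpha_uA\|\lesssim t^2$ for $u,u'\le t$.

Applying Duhamel's formula twice, and using the stationarity of $\omega_0$ under $\alpha_u$, gives

$$
\omega_t(A)=\omega_0(A)+\gamma\int_0^t\omega_0(\mathcal D\alpha_uA)\,du+O(\gamma^2t^4).
$$

The global spin flip preserves $H$, $\omega_0$ and $A$, and exchanges gain with loss. The first-order term is therefore independent of $n_s$.

The t-GGE value is $(n-\frac12)^2-|g_1|^2$, and $\partial_\tau g_1=-g_1$ by Eq. (3). Its first-order term is also independent of $n_s$, and its remainder is $O(\tau^2)$.

We may thus compute the first-order error at $n_s=1/2$. Since every GGE is stationary under $\Omega$, it equals $\gamma\int_0^t\langle f_A,e^{u\Omega}R_0\rangle\,du$. By Lemma 1(3), this is $\gamma\mathcal Q(f_A,R_0)\ln t+O(\gamma)$. Now insert $S=-2\mathcal H'[\rho_0]^2$, $\ln t=\Lambda/4$ and $\gamma^2t^4=\gamma$. ∎

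### D. Results for non-Gaussianity

Consider an open chain of $L$ sites with $\hat\rho(0)\propto e^{-H/T}$. Ref. [1] measures non-Gaussianity by

$$
\delta(\hat\rho,\hat\sigma)=S_2(\hat\sigma)-S_2(\hat\rho),\qquad S_2(\hat\rho)=-\ln\operatorname{tr}\hat\rho^2 .
$$

Here $\hat\sigma$ is either the t-GGE state $\hat\rho_{\rm GGE}$ or the Gaussian state $\hat\rho_G$ with the exact two-point function. The homogeneous simulations there include $T=0.1$.

**Theorem 4.** *Let $0<T\le0.1$ and $n_s\in[0,1]$. There is $\tau_0>0$ such that, for all $0<\tau\le\tau_0$ and all $\gamma>0$,*

$$
\liminf_{L\to\infty}\frac1L\,\delta\big(\hat\rho(\tau/\gamma),\hat\rho_{\rm GGE}(\tau)\big)\ge0.04\,\tau .
$$

*For $n_s=1/2$, the same holds with $\hat\rho_G$ in place of $\hat\rho_{\rm GGE}$.*

*Proof.* Let $N=\sum_jn_j$ and $\Gamma=\gamma_LN+\gamma_G(L-N)$. Keeping only the trajectory without jumps gives $\hat\rho(t)\ge e^{-t\Gamma}\hat\rho(0)$. Therefore

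$$
\operatorname{tr}\hat\rho(t)^2\ge\operatorname{tr}\big[\hat\rho(0)^2e^{-2t\Gamma}\big]\ge e^{-\gamma tL}\operatorname{tr}\hat\rho(0)^2 .
$$

The second step is Jensen's inequality, since $N$ has mean $L/2$ in the state proportional to $\hat\rho(0)^2$. Thus

$$
S_2(\hat\rho(t))\le S_2(\hat\rho(0))+\tau L .
$$

On the other hand, $S_2(\hat\rho_{\rm GGE})/L$ tends to

$$
s_2(\tau)=-\int_{-\pi}^\pi\frac{dk}{2\pi}\ln\big[\rho^2+(1-\rho)^2\big],
$$

and $S_2(\hat\rho(0))/L\to s_2(0)$. The limit inferior is thus at least $s_2(\tau)-s_2(0)-\tau$. Appendix D shows that $s_2'(0)>1.04$, which proves the first claim.

For $n_s=1/2$, Eq. (4) on the open chain is a contraction in Hilbert–Schmidt norm. At fixed $t$, its solution differs from the Toeplitz matrix of Eq. (5) by $O(1)$ in that norm. This is because the initial difference and the extra source both decay away from the two ends.

The entropy of a Gaussian state is the trace of a Lipschitz function of its two-point matrix, so this difference changes it by $O(\sqrt L)$. Szegő's theorem then gives $S_2(\hat\rho_G)/L\to s_2(\tau)$. ∎

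At $n_s=1/2$, Theorems 1 and 4 hold together. Local observables converge to the t-GGE, while the Rényi-2 entropy density does not.

## VI. t-GGE and transport

For $n_s=1/2$ and $\xi=\gamma x$, the dissipative GHD equation of Ref. [1] is

$$
\partial_\tau\rho+\sin k\,\partial_\xi\rho=\tfrac12-n-\mathcal H'[\rho].\tag{14}
$$

**Theorem 5.** *Let $n_s=1/2$, and let $\rho_0(\xi,k)$ be bounded and smooth, with all derivatives bounded. Suppose the initial state is the number-conserving Gaussian state with*

$$
\omega_0(c_x^\dagger c_y)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{ik(y-x)}\rho_0\big(\gamma\tfrac{x+y}2,k\big).
$$

*For a local observable $A$ with translates $A_j$, and $\rho$ solving Eq. (14),*

$$
\sup_{t\ge0,\;j\in\mathbb Z}\big|\omega_t(A_j)-\langle A\rangle_{\rho(\gamma t,\gamma j,\cdot)}\big|\le C_{A,\rho_0}\,\gamma\Lambda .
$$

*Proof.* Equation (4) is solved by $C(x,y)=g_{y-x}(\gamma t,\gamma\frac{x+y}2)$, where

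$$
\partial_\tau g_r=\tfrac i2\,\partial^\gamma_\xi(g_{r+1}-g_{r-1})-(|r|+\delta_{r0})g_r,
$$

and $\partial_\xi^\gamma g=[g(\xi+\gamma/2)-g(\xi-\gamma/2)]/\gamma$. Replacing $\partial_\xi^\gamma$ by $\partial_\xi$ gives Eq. (14).

On a wave $e^{i\nu\xi}$, the operator $\partial^\gamma_\xi$ multiplies by $i\nu_\gamma$, with $\nu_\gamma=(2/\gamma)\sin(\gamma\nu/2)$. The generator is then an antisymmetric hopping in $r$ plus a damping of at least one. Its propagator on $\ell^2(\mathbb Z)$ therefore obeys $\|U_\tau(\nu)\|\le e^{-\tau}$.

Iterated commutators of the generator with $r$ are $O(|\nu|)$, and its $\nu$-derivative is bounded. Duhamel's formula gives, for $l=0,1$ and every $P$,

$$
|\partial_\nu^lU_\tau(\nu)_{rr'}|\le C_P\,e^{-\tau/2}(1+|\nu|)^P(1+|r-r'|)^{-P}.
$$

The difference between the propagators for $\nu_\gamma$ and for $\nu$ obeys the same bound with an extra factor $\gamma^2(1+|\nu|)^3$.

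After division by a sufficiently large power of $1+\nu^2$, these multipliers lie in $H^1(\mathbb R)$ and so have integrable kernels. They therefore act boundedly on our initial data. It follows that Eq. (11) holds, that $\partial_\xi g_r$ is uniformly bounded, and that $g_r$ differs from the GHD solution by $O(\gamma^2)$.

The exact two-point function near site $j$ thus differs from that of the local GGE by $O(\gamma)$. The Proposition bounds the violation of Wick's theorem by $O(\gamma\Lambda)$. ∎

## VII. Conclusion

For balanced gain and loss, the local error of the t-GGE is of order $\gamma\ln(1/\gamma)$, with an explicit leading term. Algebraic relaxation therefore costs exactly one logarithm compared with an error of first order in $\gamma$.

For every ratio of gain to loss, the uniform error can be no smaller than this, and the Rényi-2 diagnostic retains a finite value in the adiabatic limit. A matching upper bound for $n_s\ne1/2$ is not obtained here, because the jump rates then depend on the state and Eq. (7) is unavailable. Discontinuous data, such as a sharp domain wall, are also outside our upper bounds.

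## Appendix A: Proof of Lemma 1

We use approximate solutions of the resolvent equation, in the spirit of the resolvent method for lattice gases [14].

Put $B=\gamma(\eta+V)$, which is comparable to $\gamma(1+\mu)$, so that $G=(B-\Omega)^{-1}$. Define $\|\psi\|_\pm^2=\langle\psi,B^{\pm1}\psi\rangle$.

Since $\Omega$ is antisymmetric, $\|Gf\|_+^2=\operatorname{Re}\langle Gf,f\rangle$, and hence $\|Gf\|_+\le\|f\|_-$. If $f=\Omega g+e$, then $Gf=-g+G(Bg+e)$. Consequently,

$$
\begin{aligned}
\|Gf\|_+&\le2\|g\|_++\|e\|_-,\\
|\langle f',Gf\rangle|&\le|\langle f',g\rangle|+\|G^*f'\|_+\big(\|g\|_++\|e\|_-\big).
\end{aligned}\tag{A1}
$$

The same estimates hold for $G^*$, with $\Omega$ replaced by $-\Omega$.

A neutral $f$ has zero sum on each of the eight parity classes of $\mathbb Z^3$. Telescoping within each class writes it as a combination of terms $\nabla_X\delta_{\mathbf a}$, $\nabla_Y\delta_{\mathbf a}$ and $\nabla_Z\delta_{\mathbf a}$. The coefficients decrease rapidly, and their absolute sum weighted by $1+|\mathbf a|$ is $O(\|f\|_*)$.

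Translation by $\mathbf a$ preserves the hypothesis on $V$ and changes $B$ by at most a factor $C(1+|\mathbf a|)$. By symmetry and dominated convergence, it suffices to treat $f=\nabla_Y\delta_{\mathbf 0}$.

### 1. The upper bound

For $\ell\ge1$, let $h_\ell$ be supported on the positive odd integers, equal to $1$ up to $\ell$, and decreasing linearly to $0$ at $2\ell$. Then $\nabla h_\ell=\delta_0+d_\ell$, where $|d_\ell|\le2/\ell$ and $d_\ell$ is supported at distances comparable to $\ell$.

Let $z_i=2^i$ for $0\le i\le I=\lfloor\log_2(1/\gamma)\rfloor$. Define $\ell_i\ge1$ by

$$
\gamma\,\ell_i\,z_i\min(\ell_i,z_i)=1 .
$$

Put $\varphi_0=h_1$, $\varphi_i=h_{z_i}-h_{z_{i-1}}$ and $g_2(X,Z)=\sum_ih_{\ell_i}(X)\varphi_i(Z)$. Then $0\le g_2\le1$, and $\nabla_X\nabla_Zg_2=\delta_0\otimes\delta_0+e_2$ with

$$
e_2=\delta_0\otimes d_{z_I}+\sum_id_{\ell_i}\otimes\nabla\varphi_i .
$$

The supports in $Z$ have bounded overlap. With $W=1+\min(|X|,|Z|)$, we obtain

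$$
\begin{aligned}
\gamma\sum Wg_2^2&\lesssim\sum_i\gamma\ell_iz_i\min(\ell_i,z_i)\lesssim\Lambda,\\
\gamma^{-1}\sum e_2^2/W&\lesssim1+\sum_i\big[\gamma\ell_iz_i\min(\ell_i,z_i)\big]^{-1}\lesssim\Lambda,\\
\gamma\sum g_2^2&\lesssim\sum_i1/\min(\ell_i,z_i)\lesssim1 .
\end{aligned}
$$

The last sum is geometric on both sides of $z_i=\gamma^{-1/3}$.

Now let $f=\delta_0(X)\,\nabla\beta(Y)\,\delta_0(Z)$ with $\beta$ rapidly decreasing. Take $g=-2\beta g_2$ and $e=-(\nabla\beta)e_2$, so that $f=\Omega g+e$. Since $W\le1+\mu\le W+|Y|$,

$$
\|g\|_+^2+\|e\|_-^2\lesssim\Lambda\|\beta\|^2+\sum_Y|Y||\beta(Y)|^2 .\tag{A2}
$$

Choose $\beta=\delta_0$. Equation (A1), together with $\gamma\|\psi\|^2\le\|\psi\|_+^2$, proves part (1). It also gives $\|G^*f'\|_+\lesssim\sqrt\Lambda\,\|f'\|_*$.

### 2. The coefficient

Let $\zeta$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Split the symbol of $f$ as

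$$
2i\sin k=2i\sin k\,\zeta(\sin k/\epsilon)+b(k).
$$

By Eqs. (A1) and (A2), the first part contributes $O(\sqrt\epsilon\,\Lambda)+o(\Lambda)$ to $\langle f',Gf\rangle$. It contributes $O(\epsilon)$ to $\mathcal Q$. It remains to treat $\hat f=b(k)$, which is supported where $|\sin k|\ge\epsilon$. Constants below may depend on $\epsilon$.

Fix $0<\vartheta<1$, and put $\kappa=\vartheta\gamma^{1/3}$ and $\chi(q)=\zeta(\sin q/\kappa)$. We use

$$
1=\chi(q)+\chi(p)+(1-\chi(q))(1-\chi(p))-\chi(q)\chi(p).\tag{A3}
$$

We construct approximate solutions for the first three terms and leave the last as an error.

*First term.* In the variables $(q,k,Z)$, we have $\Omega=2s\nabla_Z$ with $s=\sin q\sin k$. Define

$$
\psi_1=\frac{\chi(q)\,\mathbf 1_{|\sin q|\ge\gamma}\,b(k)}{4|s|}\,u(Z)E(Z),\qquad E(Z)=e^{-\gamma Z^2/(8|s|)},
$$

where $u=1$ for even $Z$ and $u=-\operatorname{sgn}(sZ)$ for odd $Z$.

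For $Z\neq0$, we have $u(Z\pm1)=-\operatorname{sgn}(sZ)u(Z)$. Therefore

$$
(\gamma|Z|-2s\nabla_Z)\frac{uE}{4|s|}=
\begin{cases}E(1),&Z=0,\\[2pt] \operatorname{sgn}(Z)\,u(Z)\big[\tfrac12\nabla E-E'\big],&Z\ne0 .\end{cases}
$$

By Taylor's formula, the right side differs from $\delta_{Z0}$ by $O(\gamma/|s|)$ in $\ell^2(Z)$. The squared $\|\cdot\|_-$ norm of this error is at most $C\gamma^{-1}\int_\gamma^1(\gamma/q)^2dq=O(1)$. The omitted source with $|\sin q|<\gamma$ also has squared norm $O(1)$.

We must still replace $\gamma|Z|$ by $B$. This costs

$$
\|(B-\gamma|Z|)\psi_1\|_-^2\lesssim\gamma\sum\Big[1+\frac{(\mu-|Z|)^2}{1+\mu}\Big]|\psi_1|^2 .
$$

Plancherel's identity gives

$$
\gamma\|\psi_1\|^2+\gamma\|Y\psi_1\|^2\lesssim\gamma\int_\gamma^1q^{-2}(q/\gamma)^{1/2}dq=O(1).
$$

This covers the constant term in the bracket. It also covers the region $\mu>|Z|$, where $\mu\le|Y|$.

In the region $\mu<|Z|$ we have $|X|\le\mu$, so the fraction is at most $Z^2/(1+|X|)$. Moreover,

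$$
\|\psi_1(X,\cdot,Z)\|_{\ell^2}\lesssim\Phi(\gamma Z^2/\kappa),\qquad \Phi(y)=\int_0^2e^{-cy/v}\,\frac{dv}v .
$$

The function $\Phi$ is logarithmic at zero and decays exponentially at infinity. This region therefore contributes at most

$$
C\gamma\sum_{Z\ne0}Z^2\ln(2+|Z|)\,\Phi(\gamma Z^2/\kappa)^2\lesssim\gamma(\kappa/\gamma)^{3/2}\Lambda=\vartheta^{3/2}\Lambda .
$$

To evaluate $\langle f',\psi_1\rangle$, replace $E$ by $1$. In the transform of $f'$, replace $q$ by the nearest $q_0\in\{0,\pi\}$. Each step costs $O(1)$.

The terms with odd $Z$ cancel under $q-q_0\to q_0-q$. The sum over even $Z$ produces $\frac12\sum_{p_0\in\{0,\pi\}}\hat f'(q_0,k,p_0)$. Near each $q_0$, the integral $\int dq/(2\pi|\sin q|)$ gives $\pi^{-1}\ln(\kappa/\gamma)+O(1)$. Hence

$$
\langle f',\psi_1\rangle=\mathcal Q(f',f)\ln(\kappa/\gamma)+O(1)=\tfrac23\Lambda\,\mathcal Q(f',f)+O_\vartheta(1).
$$

*Second term.* Exchanging $X$ and $Z$ gives a function $\psi_2$ with the same error bounds and the same leading contribution.

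*Third term.* Put $\hat\theta(q)=(1-\chi(q))/\sin q$ and

$$
\hat\psi_3=-\frac{b(k)}{4i\sin k}\,\hat\theta(q)\hat\theta(p).
$$

Then $-\Omega\psi_3$ is exactly the required source. We have $\|\theta\|^2\lesssim\kappa^{-1}$ and $\|X\theta\|^2\lesssim\kappa^{-3}$. Since $\mu\le|Y|+|Z|$, the error obeys

$$
\|B\psi_3\|_-^2\lesssim\gamma\kappa^{-3}=\vartheta^{-3}.
$$

As $\hat\theta$ is odd, $|\theta(X)|\le|X|$. Thus $\langle f',\psi_3\rangle=O(1)$.

*Last term.* The inverse transform of $\chi$ satisfies $\|\check\chi\|_\infty+\|\check\chi\|^2\lesssim\kappa$. Also $(1+\mu)^{-1}\le(1+|X|)^{-1}+(1+|Z|)^{-1}$. The squared $\|\cdot\|_-$ norm of this source is therefore $O(\gamma^{-1}\kappa^3\Lambda)=O(\vartheta^3\Lambda)$ for small $\gamma$.

Altogether, $\psi=\psi_1+\psi_2+\psi_3$ solves $(B-\Omega)\psi=f+e$ with

$$
\|e\|_-^2\lesssim\vartheta^{-3}+\vartheta^{3/2}\Lambda .
$$

Now $\langle f',Gf\rangle=\langle f',\psi\rangle-\langle G^*f',e\rangle$ and $\|G^*f'\|_+\lesssim\sqrt\Lambda$. Hence

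$$
\limsup_{\gamma\to0}\big|\Lambda^{-1}\langle f',Gf\rangle-\tfrac43\mathcal Q(f',f)\big|\le C_\epsilon\vartheta^{3/4}.
$$

Letting $\vartheta\to0$ and then $\epsilon\to0$ proves part (2).

### 3. Free evolution

Fix $k$ and put $v=4u\sin k$. The phase $\sin q\sin p$ has four nondegenerate saddles at $\{0,\pi\}^2$, with Hessian determinant $-1$. Its other critical points are nondegenerate extrema with values $\pm1$. Stationary phase gives, uniformly in $k$ for $|v|\geq 1$,

$$
\int\frac{dq\,dp}{(2\pi)^2}\,\overline{\hat f'}\,e^{iv\sin q\sin p}
=\frac{1}{2\pi|v|}\sum_{q_0,p_0}\overline{\hat f'}(q_0,k,p_0)+\frac{c_+e^{iv}+c_-e^{-iv}}{|v|}+O(v^{-2}).
$$

Multiply by $\hat f=2i\sin k$ and integrate over $0\le u\le t$. The first term produces $\max(0,\ln(4t|\sin k|))$. The other terms, and the range $|v|<1$, contribute $O(1)$. Since $\ln|\sin k|$ is integrable, integration over $k$ proves part (3). ∎

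## Appendix B: Proof of Lemma 2

For a site $j$, let $\mathcal B_j$ contain the following vectors in each flavor:

- $e_j+e_{j+1}$, called type $+$, whose staggered sum is zero;
- $e_j-e_{j+1}$, called type $-$, whose plain sum is zero;
- $e_{x+2}-e_x$ for $x\in\mathbb Z$, for which both sums are zero.

Each $e_x$ is a combination of elements of $\mathcal B_j$ within distance $|x-j|+1$ of $j$, with coefficients of modulus at most one. Therefore

$$
r_j=\sum_wc_j(w)\,w_1\wedge\dots\wedge w_4,\qquad |c_j(w)|\lesssim\prod_i(1+d(w_i))^{-4},
$$

where $w_i\in\mathcal B_j$ and $d$ is the distance from $j$. Likewise, $e_{m_1}\wedge\dots\wedge e_{m_4}$ is a finite combination of wedges $z_1\wedge\dots\wedge z_4$ with $z_i\in\mathcal B_{x_1}$. We must bound the determinants $\det\langle w_i,O_uz_l\rangle$.

Call a pair of basis vectors *admissible* unless both have type $+$ or both have type $-$. A nonzero wedge contains at most two vectors of each type. Hence at most one of its three splittings into pairs contains an inadmissible pair.

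Each term of the determinant is a product of four entries. The rows exclude at most one splitting of these entries, and so do the columns. Some splitting is thus admissible for both.

Apply $|ab|\le(a^2+b^2)/2$ to that splitting, and sum over the two unused basis vectors. This gives the required bound with

$$
h(u)=C\sum_{(z,z')}\sum_{(w,w')}\frac{h_{ww',zz'}(u)}{(1+d(w))^4(1+d(w'))^4},
$$

$$
h_{ww',zz'}(u)=\sum_j\mathbb E\big[\langle w^{(j)},O_uz\rangle^2\langle w'^{(j)},O_uz'\rangle^2\big]\ge0 .
$$

Both sums in $h$ run over admissible pairs, and the first is finite. Here $w,w'\in\mathcal B_0$, and $w^{(j)}$ is the translate of $w$ by $j$.

Let $f_{ww'}=\sum_jw^{(j)}\otimes w'^{(j)}\otimes w^{(j)}\otimes w'^{(j)}$. By Eq. (7),

$$
h_{ww',zz'}(u)=\langle f_{zz'},e^{u\mathcal L}f_{ww'}\rangle .
$$

Admissibility makes both tensors neutral, and $\|f_{ww'}\|_*\lesssim(1+d(w)+d(w'))^2$. It therefore suffices to estimate one function $h_0(u)=\langle f',e^{u\mathcal L}f\rangle\ge0$, with bounds proportional to $\|f\|_*\|f'\|_*$.

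First, the leading term in Lemma 1(2) does not depend on $\eta$. Hence

$$
\int_0^\infty(e^{-\gamma u}-e^{-2\gamma u})h_0\,du=\langle f',(G_1-G_2)f\rangle=o(\Lambda).
$$

Lemma 1(1) justifies summing this statement by dominated convergence.

Second, positivity gives $\int_0^{2/\gamma}h_0\,du\le e^2\langle f',G_1f\rangle\lesssim\Lambda$. This handles windows with $u_0\le1/\gamma$.

For later windows, put $\phi(u)=\langle G_1^*f',e^{u\mathcal L}G_1f\rangle$. Then $h_0=(\gamma-\partial_u)^2\phi$. Since $e^{u\mathcal L}$ is a contraction, Lemma 1(1) gives $|\phi|\lesssim\Lambda/\gamma$.

Choose a smooth $\zeta_0\ge\mathbf 1_{[0,1]}$ supported in $(-1,2)$. Integrating by parts twice,

$$
\int_{u_0}^{u_0+1/\gamma}h_0\,du\le\int\phi(u)\,(\gamma+\partial_u)^2\zeta_0\big(\gamma(u-u_0)\big)\,du\lesssim\Lambda .\qquad∎
$$

## Appendix C: The source on the resonant lines

The form $\mathcal Q$ acts trivially on flavors, so we can evaluate it on the component $c^\dagger_{x_1}c^\dagger_{x_2}c_{y_2}c_{y_1}$. Define

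$$
\hat R(k_1,k_2;k_3,k_4)=\sum R\,e^{i(k_1x_1+k_2x_2-k_3y_1-k_4y_2)},
$$

where the sum is modulo translations and $k_1+k_2=k_3+k_4$.

The factor $i^x$ in the definition of the Majorana operators shifts momenta by $\pi/2$. The twelve lines in $\mathcal Q$ then become four copies of each of

$$
(k,\pi-k;k,\pi-k),\qquad(k,\pi-k;\pi-k,k),\qquad(k,k;k,k),
$$

with weight $1/|\cos k|$. By antisymmetry, $\hat R$ vanishes on the third line and takes opposite values on the first two. Thus $\mathcal Q(f_A,R)$ is $1/(4\pi^2)$ times the integral in Eq. (13), with $S(k)=\hat R(k,\pi-k;k,\pi-k)$. It remains to compute this value.

The two conjugations at site $0$ send $c_0\to\pm c_0^\dagger$, and $c_x\to-\operatorname{sgn}(x)c_x$ for $x\ne0$. They change $\langle c_x^\dagger c_y\rangle$ by:

- $-2g_{y-x}$, if $xy<0$ or $x=y=0$;
- $-g_{y-x}$, if exactly one of $x,y$ is zero;
- zero otherwise.

Summing these changes against $e^{ikx-ik'y}$ gives geometric series with total

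$$
\mathcal N(k,k')=-2g_0-\big(\mathcal H[\rho](k)-\mathcal H[\rho](k')\big)\cot\frac{k-k'}2 .
$$

In particular, $\mathcal N(k,k)=2\partial_\tau\rho(k)$.

The conjugations also create the anomalous terms $\langle c_0c_y\rangle=-\langle c_yc_0\rangle=\mp\operatorname{sgn}(y)g_y$. Their Fourier transform has modulus $|\mathcal H[\rho](k)-\mathcal H[\rho](k')|$.

Both conjugations give the same Pfaffian on this component. Its three pairings yield

$$
\hat R(k,k';k,k')=\tfrac12\Big[\mathcal N(k,k)\mathcal N(k',k')-\mathcal N(k,k')^2+\big(\mathcal H[\rho](k)-\mathcal H[\rho](k')\big)^2\Big].
$$

At $k'=\pi-k$, the cotangent equals $-\tan k$, and we obtain Eq. (12).

## Appendix D: Initial slope of the t-GGE Rényi entropy

Differentiating at the thermal state gives

$$
s_2'(0)=-2\int_{-\pi}^\pi\frac{dk}{2\pi}\tanh(\cos k/T)\,\partial_\tau\rho(0,k).
$$

Only odd harmonics contribute. At $\tau=0$ we have $\lambda=1/2$, and the quadratic term in Eq. (3) vanishes for odd $r$. So $\partial_\tau g_r=-rg_r$ for positive odd $r$, whatever the value of $n_s$.

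Let $t_r(T)$ be the Fourier coefficients of $\tanh(\cos k/2T)$. Then

$$
s_2'(0)=2\sum_{r>0,\ \rm odd}r\,t_r(T)\,t_r(T/2).
$$

The partial-fraction expansion of $\tanh$ gives

$$
t_r(T)=(-1)^{(r-1)/2}\,4T\sum_{l\ge0}\varphi_r\big((2l+1)\pi T\big),\qquad \varphi_r(\sinh a)=\frac{e^{-ra}}{\cosh a}.
$$

The function $\varphi_r$ is convex, because its second derivative has the sign of $r^2-1+3r\tanh a+3\tanh^2a\geq0$. The trapezoid rule therefore overestimates its integral. With $\sinh a=\pi T$, this gives

$$
|t_r(T)|\ge\frac{2}{\pi r}\,e^{-ra}(1+r\tanh a).
$$

The right side decreases with $a$, so it suffices to evaluate the bound at $T=0.1$. Put $\sinh a'=\pi T/2$. Then $e^{-a-a'}>0.627$, $\tanh a>0.299$ and $\tanh a'>0.155$. Keeping only $r=1,3,5,7$, we find

$$
s_2'(0)>\frac8{\pi^2}\,(0.940+0.228+0.085+0.035)>1.04 .
$$
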